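\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{thrm}{Positivity}

\newcommand{\U}{\mathbf U}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\B}{\mathbf B}
\newcommand{\tB}{\widetilde{\mathbf B}}
\newcommand{\Bd}{\dot{\mathbf B}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\tM}{\widetilde M}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\uN}{\underline N}
\newcommand{\oL}{{}^{\omega}\!\Lambda}
\newcommand{\End}{\operatorname{End}}

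\title[Positivity via extremal vectors]{Positivity under comultiplication via extremal vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the canonical basis of a modified quantum group of symmetric type, in particular of modified quantum affine $\mathfrak{sl}_n$, is positive under comultiplication. We also shorten the proof that the i-canonical basis is positive with respect to the coideal structure.
\end{abstract}

\maketitle

\section*{Introduction}

For a symmetric Cartan datum, Lusztig proved that the canonical basis of the negative half of the quantum group has structure constants in $\N[v,v^{-1}]$, for both multiplication and comultiplication \cite[14.4.13]{L93}. He conjectured the same for the canonical basis $\Bd$ of the modified quantum group $\Ud$ \cite[25.4.2]{L93}.

The comultiplication part of the conjecture was proved for quantum $\mathfrak{sl}_n$ by Grojnowski, in unpublished work, and for quantum affine $\mathfrak{sl}_n$ by Fan and Li \cite{FL21}. Fan and Li use affine flag varieties, the comparison of canonical bases due to Schiffmann--Vasserot \cite{SV00} and McGerty \cite{M12}, hyperbolic localization \cite{B03}, and multiplication formulas in affine Schur algebras. Fu \cite{Fu21}, building on \cite{FS18}, gave another proof, which passes through affine Schur algebras to one half of a quantum affine algebra of higher rank.

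Recently Fang and He \cite[Theorem 6.3]{FH26a} settled all symmetric types. They realize the tensor product of a Demazure module and a highest weight module as a subquotient of a Verma module for a larger Cartan datum. They show that this realization respects canonical bases, and then use it to compare the two comultiplications. In \cite{FH26b} they deduce the multiplication part of the conjecture from this result.

The main purpose of this article is to give a much shorter proof in the same generality. Call a linear combination \emph{positive} if its coefficients lie in $\N[v,v^{-1}]$.

\begin{thrm}[Theorem \ref{main}]\label{P1}
For every root datum of symmetric type, and in particular for quantum affine $\mathfrak{sl}_n$, each component of the coproduct of an element of $\Bd$ is a positive combination of $\Bd\otimes\Bd$.
\end{thrm}

Fan and Li also proved three statements about the i-canonical basis $\B^\imath$ that Li and Wang \cite{LW18} defined for a modified coideal subalgebra $\Ud^\imath$ of quantum $\mathfrak{sl}_n$. The second is joint with Wang. We reprove all three, treating both parities of $n$ together.

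\begin{thrm}[Theorem \ref{imain}(a)]\label{P2}
Each component of the coideal structure map sends an element of $\B^\imath$ to a positive combination of $\B^\imath\otimes\Bd$.
\end{thrm}

\begin{thrm}[Theorem \ref{imain}(b)]\label{P3}
Each component of the imbedding of $\Ud^\imath$ sends an element of $\B^\imath$ to a positive combination of $\Bd$.
\end{thrm}

\begin{thrm}[Theorem \ref{imain}(c)]\label{P4}
On tensor space, each i-canonical basis element is a positive combination of canonical basis elements.
\end{thrm}

The proof of Positivity \ref{P1} rests on one identity. We add a single vertex to the Cartan datum. For $a\in\Bd$, we find two vectors $m$ and $u_w$ in one integrable module of the larger algebra such that
\[
a\,m=b^-u_w,
\]
where $b^-$ is a canonical basis element of the larger negative half. Both vectors are tensor products of extremal vectors, so both split under comultiplication. Taking the coproduct of the identity gives the theorem.

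The ideas of enlarging the Cartan datum and of exhausting a lowest weight module by Demazure modules are taken from Fang and He; for earlier uses of such enlargements see \cite{Li14,FS18,FaL25}. Using one new vertex with multiple edges is a device of Crawley-Boevey \cite{CB01}. What is new here is that no realization has to be constructed. The Verma module, its subquotient, the isomorphisms with the tensor product and the comparison of comultiplications are all replaced by Lemmas \ref{extremal} and \ref{two}. No Schur algebra or flag variety appears. Besides Lusztig's book we use one theorem of Kashiwara on extremal vectors \cite{Ka94}, which is unrelated to positivity. This proof occupies Section \ref{sec1}.

Section \ref{sec2} is independent of Section \ref{sec1}, and its gain is more modest. Like \cite{FL21}, it uses the stabilization of canonical bases of Schur algebras and Braden's theorem. However, it views the coproduct on Schur algebras as the inclusion of one commutant in another. This removes the geometric construction of that coproduct, the point counts on generators, and the renormalization. The key lemma is due to Grojnowski and Haiman \cite{GH07}, and we include its proof. Bao \cite{Ba25} already deduced Positivity \ref{P4}, and more, from a special case of that lemma. We extend his argument from vectors to endomorphisms.

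\setcounter{tocdepth}{1}
\tableofcontents

\section{Positivity for modified quantum groups}\label{sec1}

This section proves Positivity \ref{P1}. Our notation is that of \cite{L93}.

\subsection{The statement}

Fix a symmetric Cartan datum $(I,\cdot)$, with $i\cdot i=2$, and a root datum of this type. Let $\U$ be the quantum group over $\Q(v)$, with
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
Let $\B$ be the canonical basis of Lusztig's algebra $\mathbf f$, and let $x\mapsto x^\pm$ be the isomorphisms $\mathbf f\to\U^\pm$. Write $\Bd_\zeta$ for the canonical basis of $\Ud1_\zeta$. For weights $\zeta',\zeta''$ we have the map
\[
\Delta_{\zeta',\zeta''}:\Ud1_{\zeta'+\zeta''}\to\Ud1_{\zeta'}\otimes\Ud1_{\zeta''},\qquad
x1_{\zeta'+\zeta''}\mapsto\Delta(x)(1_{\zeta'}\otimes1_{\zeta''}).
\]

\begin{thm}\label{main}
Let $a\in\Bd_{\zeta'+\zeta''}$, and write
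\[
\Delta_{\zeta',\zeta''}(a)=\sum_{a'\in\Bd_{\zeta'},\ a''\in\Bd_{\zeta''}}n_{a',a''}\;a'\otimes a''.
\]
Then $n_{a',a''}\in\N[v,v^{-1}]$.
\end{thm}

The comultiplication in \cite{FL21} is the opposite one, which only exchanges $a'$ and $a''$. The components considered there arise by also fixing the left weights of $a'$ and $a''$.

The space $\Ud1_\zeta$ and its canonical basis depend only on the integers $\langle i,\zeta\rangle$ \cite[25.2.2]{L93}, and these identifications clearly commute with $\Delta_{\zeta',\zeta''}$. So we may, and do, use the simply connected root datum. A weight is then a vector $\zeta=(\zeta_i)\in\Z^I$, on which $K_i$ takes the value $v^{\zeta_i}$. This reduction covers the degenerate affine root datum of \cite{FL21}.

\subsection{Results from \cite{L93} and \cite{Ka94}}

For $\lambda\in\N^I$, let $\Lambda_\lambda$ be the simple module with highest weight vector $\eta_\lambda$ of weight $\lambda$. Let $\oL_\lambda$ be the simple module with lowest weight vector $\xi_\lambda$ of weight $-\lambda$. Put
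\[
M(\lambda,\mu)=\oL_\lambda\otimes\Lambda_\mu,\qquad u=\xi_\lambda\otimes\eta_\mu .
\]
Note that $E_i(x\otimes\eta_\mu)=E_ix\otimes\eta_\mu$ and $F_i(\xi_\lambda\otimes y)=\xi_\lambda\otimes F_iy$. We use the following facts.

\begin{itemize}
\item[(R1)] \cite[14.4.13, 3.1.5]{L93} A product of elements of $\B$ is a positive combination of $\B$. For $b\in\B$, the element $\Delta(b^-)$ is a positive combination of the elements $c^-\otimes K_{-|c|}\,c'^-$ with $c,c'\in\B$. Hence, for weight vectors $x,y$ in any two modules,
\begin{equation}\label{h}
b^-(x\otimes y)=\sum_{c,c'\in\B}h_{c,c'}\;c^-x\otimes c'^-y,\qquad h_{c,c'}\in\N[v,v^{-1}].
\end{equation}
The sum is finite, and $h_{c,c'}$ depends on $b$ and on the weight of $y$, but \emph{not on $x$}.

\item[(R2)] \cite[14.4.11, 19.1.2, 19.3.3]{L93} The nonzero vectors $b^-\eta_\lambda$, for $b\in\B$, are distinct and form the canonical basis of $\Lambda_\lambda$. The same holds for the vectors $b^+\xi_\lambda$ in $\oL_\lambda$. A given $b^-\eta_\lambda$ is nonzero once all $\lambda_i$ are large.

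There is a unique symmetric form on $\Lambda_\lambda$ with $(\eta_\lambda,\eta_\lambda)=1$ that is contravariant for the antiautomorphism $\rho$ given by $\rho(E_i)=vK_iF_i$, $\rho(F_i)=vK_i^{-1}E_i$, $\rho(K_i)=K_i$. The canonical basis is almost orthonormal: $(\beta,\beta')\in\delta_{\beta,\beta'}+v^{-1}\Z[v^{-1}]$.

\item[(R3)] \cite[23.3.6--23.3.8]{L93} The module $M(\lambda,\mu)$ is generated by $u$, with defining relations $K_iu=v^{\mu_i-\lambda_i}u$ and $E_i^{\lambda_i+1}u=F_i^{\mu_i+1}u=0$.

\item[(R4)] \cite[24.3]{L93} The rule $\Psi(xu)=\bar xu$, for $x\in\U$, defines an antilinear involution of $M(\lambda,\mu)$. Call the tensor product of two canonical basis vectors a \emph{standard vector}, and let $\cL$ be the $\Z[v^{-1}]$-span of the standard vectors. The canonical basis $\cB$ of $M(\lambda,\mu)$ is a $\Z[v^{-1}]$-basis of $\cL$. Its elements are fixed by $\Psi$, and it agrees with the standard basis modulo $v^{-1}\cL$.

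Consequently, a $\Psi$-fixed element of $\cL$ that is congruent modulo $v^{-1}\cL$ to a standard vector or to $0$ lies in $\cB\cup\{0\}$.

\item[(R5)] \cite[25.2.1]{L93} The map $a\mapsto au$ sends $\Bd_{\mu-\lambda}$ to $\cB\cup\{0\}$, and it is injective on the elements that it does not kill. A given $a$ is not killed once all $\lambda_i$ and $\mu_i$ are large.
\end{itemize}

Let $W$ be the Weyl group. The extremal vectors $\xi_{\lambda,w}\in\oL_\lambda$, for $w\in W$, are defined by $\xi_{\lambda,1}=\xi_\lambda$ and
\begin{equation}\label{ext}
\xi_{\lambda,s_iw}=E_i^{(p)}\xi_{\lambda,w},\qquad p=(w\lambda)_i,\qquad\text{if }\ell(s_iw)>\ell(w).
\end{equation}
In this situation $F_i\xi_{\lambda,w}=0$, $E_i\xi_{\lambda,s_iw}=0$ and $\xi_{\lambda,w}=F_i^{(p)}\xi_{\lambda,s_iw}$. The last fact we need is Kashiwara's.

\begin{itemize}
\item[(R6)] \cite[\S8.2]{Ka94}, see also \cite[\S3.1]{Ka02}. For $b\in\B$ and $w\in W$, the vector $b^-\xi_{\lambda,w}$ is zero or belongs to the canonical basis of $\oL_\lambda$.
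\end{itemize}

Only (R1) is a positivity statement. The others hold in all symmetrizable types.

\subsection{Extremal vectors}

We first recall why Demazure modules exhaust $\oL_\lambda$.

\begin{lem}\label{demazure}
Every finite subset of $\oL_\lambda$ lies in $\U^-\xi_{\lambda,w}$ for some $w\in W$.
\end{lem}

\begin{proof}
Given $w$ and $i$, let $w'$ be the longer of $w$ and $s_iw$. Then $\U^-\xi_{\lambda,w'}$ contains $\U^-\xi_{\lambda,w}$, and it is stable under $E_i$ because $E_i\xi_{\lambda,w'}=0$. By induction, for any word in $I$, some $\U^-\xi_{\lambda,w}$ contains $E_{j_r}\cdots E_{j_1}\xi_\lambda$ for all its subwords $(j_1,\dots,j_r)$. Any finitely many words are subwords of their concatenation.
\end{proof}

Put $u_w=\xi_{\lambda,w}\otimes\eta_\mu\in M(\lambda,\mu)$. The next lemma combines (R6) with the tensor product rule for crystals, in a form that we prove directly.

\begin{lem}\label{extremal}
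For $b\in\B$ and $w\in W$, we have $b^-u_w\in\cB\cup\{0\}$.
\end{lem}

\begin{proof}
Consider (\ref{h}) with $y=\eta_\mu$, and discard the terms with $c'^-\eta_\mu=0$. We claim that the remaining $h_{c,c'}$ lie in $\N[v^{-1}]$ and that their constant terms add up to at most $1$.

Since they do not depend on $x$, we may take $x=\eta_\nu$, with $\nu$ so large that $c^-\eta_\nu\neq0$ for every $c$ that occurs. The map $\rho\otimes\rho$ commutes with $\Delta$, so the product form on $\Lambda_\nu\otimes\Lambda_\mu$ is contravariant. By the uniqueness in (R2), the vector $b^-(\eta_\nu\otimes\eta_\mu)$ has the same square norm as $b^-\eta_{\nu+\mu}$. This square norm is $0$ or lies in $1+v^{-1}\Z[v^{-1}]$.

On the other hand, the vectors $c^-\eta_\nu\otimes c'^-\eta_\mu$ are almost orthonormal. If $v^t$ is the highest power occurring in the $h_{c,c'}$, then the coefficient of $v^{2t}$ in the square norm is the sum of the squares of their coefficients of $v^t$. So $t\le0$, and the squares of the constant terms add up to at most $1$. This proves the claim.

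Now take $x=\xi_{\lambda,w}$. By (R6), each $c^-\xi_{\lambda,w}\otimes c'^-\eta_\mu$ is a standard vector or $0$. By the claim, $b^-u_w$ lies in $\cL$ and is congruent to a standard vector or to $0$. It is fixed by $\Psi$, because $b^-$ is bar-invariant and $u_w$ is obtained from $u$ by applying divided powers of the $E_i$. The lemma follows from (R4).
\end{proof}

\subsection{Adding a vertex}\label{vertex}

Fix $N\ge1$, and put $\uN=(N,\dots,N)\in\N^I$. Enlarge $I$ to the symmetric Cartan datum $I\sqcup\{o\}$ with
\[
o\cdot o=2,\qquad o\cdot i=-N\quad(i\in I).
\]
A tilde denotes the objects attached to this datum. Thus $\U\subset\tU$, $\B\subset\tB$ and $W\subset\widetilde W$.

Let $\varpi$ be the fundamental weight at $o$, and extend each $\lambda\in\N^I$ by $\lambda_o=0$. For $k\ge1$, consider the $\tU$-module $\tM(\lambda,k\varpi)$, with generator $u=\xi\otimes\eta$ and canonical basis $\widetilde\cB$. Put
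\[
m=F_o^{(k)}u=\xi\otimes F_o^{(k)}\eta .
\]
For $\U$, the vector $m$ has weight $\zeta=k\uN-\lambda$, so $am$ is defined for $a\in\Ud1_\zeta$.

\begin{lem}\label{two}
\begin{enumerate}
\item[(a)] There is an injective $\U$-linear map $M(\lambda,k\uN)\to\tM(\lambda,k\varpi)$ that sends the generator to $m$ and sends $\cB$ into $\widetilde\cB$.
\item[(b)] If $a\in\Bd_\zeta$ and $am\ne0$, then $am=b^-u_w$ for some $b\in\tB$ and $w\in W$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The argument is the usual one for a sub-datum; compare \cite[\S2.3]{FH26b}. The nonzero vector $F_o^{(k)}\eta$ is killed by $E_i$ for all $i\in I$, and has $\U$-weight $k\uN$. By integrability it generates a copy of $\Lambda_{k\uN}$. Likewise $\U\xi\cong\oL_\lambda$.

Both inclusions respect canonical bases. For $\U\xi$ this follows from $\B\subset\tB$. For the other, it suffices to see that $b\theta_o^{(k)}\in\tB$ for $b\in\B$. This element is integral and bar-invariant, and its square norm for Lusztig's form on $\widetilde{\mathbf f}$ is
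\[
(b,b)\,(\theta_o^{(k)},\theta_o^{(k)})\in1+v^{-1}\Z[[v^{-1}]].
\]
So it lies in $\pm\tB$ by \cite[14.2.3]{L93}, and the sign is $+$ by (R1).

The tensor product of the two inclusions therefore sends standard vectors to standard vectors. It sends the generator to the $\Psi$-fixed vector $m$, so it commutes with $\Psi$. Now apply (R4).

(b) The vector $\eta$ spans a trivial $\U$-module. Hence $\U u=\U\xi\otimes\eta$ is a copy of $\oL_\lambda$, whose extremal vectors are the $u_w$ with $w\in W$. Since $F_o$ commutes with $\U^+$,
\[
am\in\U^-\U^+F_o^{(k)}u=\U^-F_o^{(k)}\,\U^+u .
\]
Only finitely many vectors of $\U^+u$ are needed to express $am$. By Lemma \ref{demazure} they lie in a single $\U^-u_w$, and so $am\in\tU^-u_w$.

By Lemma \ref{extremal} for $\tU$, the space $\tU^-u_w$ is spanned by the elements of $\widetilde\cB$ of the form $b^-u_w$ with $b\in\tB$. By (a) and (R5), $am$ belongs to $\widetilde\cB$. So it is one of these elements.
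\end{proof}

\subsection{Positivity for $\Ud$}

We now prove Theorem \ref{main}. Choose $N$ such that
\[
\lambda'=\uN-\zeta',\qquad\lambda''=\uN-\zeta''
\]
are dominant. Apply Section \ref{vertex} to the three modules
\[
\tM=\tM(\lambda'+\lambda'',2\varpi),\qquad\tM'=\tM(\lambda',\varpi),\qquad\tM''=\tM(\lambda'',\varpi),
\]
using primes for the vectors in the last two. The $\U$-weights of $m,m',m''$ are $\zeta'+\zeta''$, $\zeta'$ and $\zeta''$. By (R5) and Lemma \ref{two}(a), we can take $N$ so large that
\begin{itemize}
\item $am\ne0$, and
\item the vectors $a'm'\otimes a''m''$, for the finitely many pairs with $n_{a',a''}\neq0$, are distinct elements of the basis $\widetilde\cB'\otimes\widetilde\cB''$ of $\tM'\otimes\tM''$.
\end{itemize}

Recall from \cite[3.1.5]{L93} that
\[
\Delta(E_i^{(p)})=\sum_{s+t=p}v^{st}E_i^{(s)}K_i^{t}\otimes E_i^{(t)},\qquad
\Delta(F_i^{(p)})=\sum_{s+t=p}v^{-st}F_i^{(s)}\otimes K_i^{-s}F_i^{(t)} .
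\]
These formulas show that $u'\otimes u''$ satisfies the relations (R3) for $u$. So there is a $\tU$-linear map $\iota:\tM\to\tM'\otimes\tM''$ with $\iota(u)=u'\otimes u''$. Moreover,
\begin{equation}\label{split}
\iota(m)=m'\otimes m'',\qquad\iota(u_w)=u'_w\otimes u''_w\quad(w\in W).
\end{equation}
Indeed, $F_o^2$ kills $u'$ and $u''$, so only the term $s=t=1$ survives in $F_o^{(2)}(u'\otimes u'')$. In the same way, at each step (\ref{ext}) only the term $s=(w\lambda')_i$, $t=(w\lambda'')_i$ survives. In both cases the power of $K$ cancels the factor $v^{\mp st}$.

By Lemma \ref{two}(b), $am=b^-u_w$ for some $b\in\tB$ and $w\in W$. Apply $\iota$, and use (\ref{split}) together with (\ref{h}) for $\tU$:
\[
\sum_{a',a''}n_{a',a''}\;a'm'\otimes a''m''
=b^-(u'_w\otimes u''_w)
=\sum_{c,c'\in\tB}h_{c,c'}\;c^-u'_w\otimes c'^-u''_w .
\]
By Lemma \ref{extremal}, the right-hand side is a positive combination of $\widetilde\cB'\otimes\widetilde\cB''$. On the left, the nonzero $n_{a',a''}$ are the coefficients of distinct elements of this basis. Hence $n_{a',a''}\in\N[v,v^{-1}]$. \qed

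\begin{rem}
In \cite{FL21} the theorem is deduced from positivity for the coproduct of affine Schur algebras, which is normalized there to be compatible with $\Delta$. That statement can be recovered from Theorem \ref{main}. The map from $\Ud$ to an affine Schur algebra sends $\Bd$ to canonical basis elements or to $0$ \cite{SV00}, and its image contains $\{A\}$ for every aperiodic matrix $A$ \cite{L99}. This settles the aperiodic case. In general, repeat one lattice in each period, passing to a higher rank as in \cite{FS18,Fu21}. This changes neither the canonical basis nor the coproduct, and it adds a zero row and column to $A$, which makes $A$ aperiodic.
\end{rem}

\section{Positivity for the modified coideal subalgebra}\label{sec2}

This section proves Positivities \ref{P2}, \ref{P3} and \ref{P4}. From now on $\U$ is quantum $\mathfrak{sl}_n$, with the comultiplication used in \cite{FL21}:
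\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i .
\]

\subsection{The statement}

Let $\U^\imath\subset\U$ be the subalgebra generated by
\[
K_iK_{n-i}^{-1},\qquad
E_i+v^{\delta_{2i,n}-\delta_{2i,n+1}}K_iF_{n-i}+\delta_{2i,n}K_i\qquad(1\le i<n).
\]
For odd $n$ it is denoted $\U^\jmath$ in \cite{FL21}. It satisfies $\Delta(\U^\imath)\subset\U^\imath\otimes\U$. Let $\Ud^\imath$ be its modified form, and let $\B^\imath$ be the i-canonical basis of \cite{LW18}.

The weights of $\Ud$ are the vectors in $\Z^n$ modulo $(1,\dots,1)$. The weights of $\Ud^\imath$ are the palindromic vectors in $\Z^n$ modulo $(2,\dots,2)$, with odd middle entry if $n$ is odd. Let $\lambda^0$ have middle entry $1$ and all other entries $0$; for even $n$ put $\lambda^0=0$.

For a weight $\lambda'$ of $\Ud^\imath$ and a weight $\lambda''$ of $\Ud$, define $\lambda$ by $\lambda_i=\lambda'_i+\lambda''_i+\lambda''_{n+1-i}$. The idempotented forms of $\Delta|_{\U^\imath}$ and of the inclusion $\U^\imath\subset\U$ are
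\begin{align*}
\Delta^\imath_{\lambda',\lambda''}&:\Ud^\imath1_\lambda\to\Ud^\imath1_{\lambda'}\otimes\Ud1_{\lambda''},
&x1_\lambda&\mapsto\Delta(x)(1_{\lambda'}\otimes1_{\lambda''}),\\
\imath_{\lambda''}&:\Ud^\imath1_\lambda\to\Ud1_{\lambda''},
&x1_\lambda&\mapsto x1_{\lambda''},
\end{align*}
where $\lambda'=\lambda^0$ in the second line.

Let $V$ have basis $e_1,\dots,e_n$, with $E_ie_i=e_{i+1}$, $F_ie_{i+1}=e_i$ and $K_ie_j=v^{\delta_{j,i+1}-\delta_{j,i}}e_j$. The tensor space $\T_d=V^{\otimes d}$ has the basis $e_g=e_{g_1}\otimes\dots\otimes e_{g_d}$, for $g\in[1,n]^d$. The $\Ud$-weight $\lambda''$ of $e_g$ counts the entries of $g$, and its $\Ud^\imath$-weight is obtained from $\lambda''$ with $\lambda'=\lambda^0$. Every weight occurs in $\T_d$ for infinitely many $d$.

\begin{thm}\label{imain}
Let $a\in\B^\imath\cap\Ud^\imath1_\lambda$.
\begin{enumerate}
\item[(a)] $\Delta^\imath_{\lambda',\lambda''}(a)$ is a positive combination of $\B^\imath\otimes\Bd$.
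\item[(b)] $\imath_{\lambda''}(a)$ is a positive combination of $\Bd$.
\item[(c)] Every i-canonical basis element of $\T_d$ is a positive combination of canonical basis elements of $\T_d$.
\end{enumerate}
\end{thm}

\subsection{Schur algebras}

Let $W$ now be the Weyl group of type $B_d$, with simple reflections $S=\{s_0,\dots,s_{d-1}\}$. Its Hecke algebra $\cH$ has the standard basis $H_w$, with $(H_s-v)(H_s+v^{-1})=0$, and the Kazhdan--Lusztig basis $C_w$, with $C_s=H_s+v^{-1}$. For $J\subset S$, let $W_J$ and $\cH_J$ be the parabolic subgroup and subalgebra.

The group $W$ acts on $[1,n]^d$ from the right: $s_0$ replaces $g_1$ by $n+1-g_1$, and $s_k$ exchanges $g_k$ and $g_{k+1}$. Call $g$ \emph{$J$-dominant} if $g_k\ge g_{k+1}$ for all $s_k\in J$, where $g_0=(n+1)/2$. The right action of $\cH$ on $\T_d$ is determined by
\[
e_gH_s=ve_g\ \text{ if }gs=g,\qquad
e_gH_s=e_{gs}\ \text{ if $gs\ne g$ and $g$ is $\{s\}$-dominant.}
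\]

For a $J$-dominant $p$, let $W_{J,p}$ be its stabilizer in $W_J$, with longest element $w_{J,p}$. Then
\begin{equation}\label{dec}
\T_d=\bigoplus_{p\ J\text{-dominant}}e_p\cH_J,\qquad
e_p\cH_J\cong C_{w_{J,p}}\cH_J,\quad e_p\mapsto C_{w_{J,p}} .
\end{equation}
The elements $C_z$ that lie in the modules $C_{w_{J,p}}\cH_J$ give a basis $\cB_J$ of $\T_d$.

The algebra $\End_{\cH_J}(\T_d)$ has the following basis $\cE_J$ \cite{Du92}. Take $J$-dominant $p,q$, and take $z\in W_J$ longest in $W_{J,p}zW_{J,q}$. The corresponding basis element sends $e_q$ to $C_z\in e_p\cH_J$ and kills the other summands of (\ref{dec}).

We use two known facts, in which $A=S\setminus\{s_0\}$.

\begin{itemize}
\item[(S1)] (Schur duality; \cite{BLM90,GL92}, \cite[\S\S5--6]{BW18}, \cite{BKLW18}.) The actions on $\T_d$ give homomorphisms
\[
\phi_d:\Ud\to\End_{\cH_A}(\T_d),\qquad\phi^\imath_d:\Ud^\imath\to\End_{\cH}(\T_d).
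\]
These are the usual maps to the Schur algebra and the i-Schur algebra, whose canonical bases are $\cE_A$ and $\cE_S$. The canonical and i-canonical bases of $\T_d$ are $\cB_A$ and $\cB_S$.

\item[(S2)] (Stabilization; \cite[7.8]{M12}, \cite{LW18}.) Fix a finite subset of $\Bd\cap\Ud1_\lambda$. For all large $d$ such that $\lambda$ occurs in $\T_d$, the map $\phi_d$ sends this subset injectively into $\cE_A$. The same holds for $\B^\imath$, $\phi_d^\imath$ and $\cE_S$; this is how $\B^\imath$ is defined.
\end{itemize}

\subsection{Parabolic restriction}

Fix $J\subset S$. Let $W^J$ be the set of shortest representatives of $W/W_J$. For $x\in W^J$, let $\pi_x:\cH\to\cH_J$ be the coefficient of $H_x$ in the decomposition $\cH=\bigoplus_{x\in W^J}H_x\cH_J$. It is right $\cH_J$-linear.

\begin{lem}[Grojnowski--Haiman]\label{GH}
For $x,y\in W^J$ and $w\in W$, the element $\pi_x(C_wH_y)$ is a positive combination of the $C_z$ with $z\in W_J$.
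\end{lem}

\begin{proof}
Put $T_w=v^{\ell(w)}H_w$ and $c_w=v^{\ell(w)}C_w$. Write
\[
h=v^{-\ell(x)}\pi_x(c_wT_y)=\sum_{z\in W_J}a_z(v^2)\,c_z,
\]
where the $a_z$ are polynomials with integer coefficients.

Let $G$ be split $\mathrm{SO}_{2d+1}$ over $\mathbb F_q$, with Borel subgroup $B$. Let $P=LR$ be the parabolic subgroup of type $J$, with unipotent radical $R$, and put $B_L=B\cap L$. At $v^2=q$, the element $T_w$ is the characteristic function of $BwB$. The element $c_w$ is the trace function of the intersection complex $\mathcal I_w$ of the Schubert variety, normalized to be constant in degree $0$ on the open cell \cite{KL80}. This complex is pure of weight $0$.

Since $x,y\in W^J$, we have $xB_Lx^{-1}\subset B$ and $yB_Ly^{-1}\subset B$. The second inclusion gives $B\dot y^{-1}B=R\dot y^{-1}B$. So for $l\in L(\mathbb F_q)$ the convolution formula reads
\begin{equation}\label{conv}
h(l)=(c_wT_y)(\dot xl)=\sum_{g\,\in\,Rl\dot y^{-1}B/B}c_w(\dot xg),
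\end{equation}
where the sum is over $\mathbb F_q$-points.

Choose a cocharacter with centralizer $L$ that contracts $R$. Then $L\dot y^{-1}B/B\cong L/B_L$ is a component of its fixed locus in $G/B$. The points flowing to $l\dot y^{-1}B$ form the orbit $Rl\dot y^{-1}B/B$. Thus (\ref{conv}) says that $h$ is the trace function of the hyperbolic restriction $\mathcal K$, to this component, of the translate $\dot x^{-1}\mathcal I_w$.

This translate is $B_L$-equivariant, so $\mathcal K$ is too. Hyperbolic restriction preserves the purity of equivariant complexes \cite[Theorem 8]{B03}, so $\mathcal K$ is pure of weight $0$. By \cite[5.3.8, 5.4.1]{BBD}, its perverse cohomology sheaves are pure and geometrically semisimple. Their constituents are intersection complexes of Schubert varieties in $L/B_L$. Hence there are Frobenius modules $M_z^i$, pure of weight $i$, such that
\[
a_z(q^k)=\sum_i(-1)^i\operatorname{tr}(\mathrm{Fr}^k,M^i_z)\qquad\text{for all }k\ge1 .
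\]
The functions $k\mapsto\alpha^k$ are linearly independent, and the eigenvalue $q^j$ can occur only in $M_z^{2j}$. So the $j$-th coefficient of $a_z$ is the multiplicity of this eigenvalue, which is nonnegative.
\end{proof}

\begin{prop}\label{res}
Every element of $\cB_S$ is a positive combination of $\cB_J$. Under the inclusion $\End_\cH(\T_d)\subset\End_{\cH_J}(\T_d)$, every element of $\cE_S$ is a positive combination of $\cE_J$.
\end{prop}

\begin{proof}
Let $f$ be $S$-dominant, and identify $e_f\cH$ with $C_{w_{S,f}}\cH$. The $J$-dominant points of its orbit are the $p=fx$ with $x$ shortest in $W_{S,f}xW_J$, and
\[
e_p=C_{w_{S,f}}H_x=\sum_{t\in W_{S,f}}v^{\ell(t)-\ell(w_{S,f})}H_{tx}.
\]
We have $tx\in xW_J$ exactly when $x^{-1}tx\in W_{J,p}$, and then $\ell(x^{-1}tx)=\ell(t)$. Therefore
\[
\pi_x(e_p)=v^{\ell(w_{J,p})-\ell(w_{S,f})}\,C_{w_{J,p}} .
\]
The map $\pi_x$ kills the other summands of $e_f\cH$ in (\ref{dec}), since they are supported on other double cosets. So, up to a power of $v$, it is the projection onto $e_p\cH_J\cong C_{w_{J,p}}\cH_J$.

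Lemma \ref{GH} now shows that $C_wH_y$ is a positive combination of $\cB_J$ whenever $C_w\in e_f\cH$ and $y\in W^J$. Taking $y=1$ gives the first assertion.

Let $\theta\in\cE_S$ send $e_g$ to $C_w\in e_f\cH$. The coefficients of $\theta$ in the basis $\cE_J$ are coefficients of the vectors $\theta(e_q)$ in the basis $\cB_J$, where $q$ is $J$-dominant. If $q\notin gW$, then $\theta(e_q)=0$. Otherwise $e_q=e_gH_y$ with $y\in W^J$, and $\theta(e_q)=C_wH_y$. This gives the second assertion.
\end{proof}

\subsection{Positivity for $\Ud^\imath$}

We now prove Theorem \ref{imain}. Part (c) is the first assertion of Proposition \ref{res} with $J=A$.

For (a), write $\Delta^\imath_{\lambda',\lambda''}(a)=\sum n_{b,c}\,b\otimes c$, a finite sum over $\B^\imath\times\Bd$. Choose large $d'$ and $d''$ such that $\lambda'$ occurs in $\T_{d'}$ and $\lambda''$ occurs in $\T_{d''}$. Put $d=d'+d''$ and $J=S\setminus\{s_{d'}\}$. Then $\lambda$ occurs in $\T_d=\T_{d'}\otimes\T_{d''}$.

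The group $W_J$ is the product of the Weyl group of type $B_{d'}$ and the symmetric group on $d''$ letters. So $\End_{\cH_J}(\T_d)$ is the tensor product of the i-Schur algebra of $\T_{d'}$ and the Schur algebra of $\T_{d''}$, and $\cE_J$ is the product of their canonical bases. Since $\U^\imath$ acts on a tensor product through $\Delta$,
\[
\sum n_{b,c}\;\phi^\imath_{d'}(b)\otimes\phi_{d''}(c)
=\phi^\imath_d(a)\circ\bigl(\phi^\imath_{d'}(1_{\lambda'})\otimes\phi_{d''}(1_{\lambda''})\bigr).
\]
By (S2) we have $\phi_d^\imath(a)\in\cE_S$, which is a positive combination of $\cE_J$ by Proposition \ref{res}. Composing with the weight projection only deletes some terms. By (S2) again, the operators on the left are distinct elements of $\cE_J$. Hence $n_{b,c}\in\N[v,v^{-1}]$.

For (b), repeat the argument with $d'=0$, so that $J=A$. The identity used is $\phi_d(\imath_{\lambda''}(a))=\phi_d^\imath(a)\circ\phi_d(1_{\lambda''})$. \qed

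\end{document}
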